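\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[First integrals without real analyticity]{MEROMORPHIC FIRST INTEGRALS\\ WITHOUT REAL ANALYTICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the integrability theorem of Cerveau and Lins Neto, real analyticity can be replaced by finite differentiability. This fails in codimension two. We also answer a question of Brunella.
\end{abstract}

\maketitle

Cerveau and Lins Neto \cite{CLN} proved that a germ of codimension one holomorphic foliation tangent to a real analytic hypersurface has a meromorphic first integral. Brunella \cite{Bru} found a short proof by complexification, which Bretas, Fern\'andez-P\'erez and Mol \cite{BFM} carried over to singular ambient spaces. Related work deals with webs \cite{Fer,S-S}, Pfaffian hypersurfaces \cite{FMR} and global questions \cite{Sca}. All these papers start from real analytic data. We prove:

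\begin{theorem}\label{smooth}
Let $\F$ be a germ of codimension one holomorphic foliation on $(\C^n,0)$. Suppose that a $C^\infty$ function, not flat at $0$, vanishes on a union of leaves whose germ at $0$ lies in no complex hypersurface. Then $\F$ has a meromorphic first integral.
\end{theorem}

The union of leaves need not be a real hypersurface, and no regularity is asked of it. In fact finitely many derivatives suffice, and the ambient space may have arbitrary singularities.

Let $Z\subset(\C^N,0)$ be an irreducible germ of complex analytic set, of dimension $n\ge2$. Let $\F$ be a codimension one foliation on $Z$, given by a nonzero integrable meromorphic $1$-form, and let $Z^\circ$ be the set where both $Z$ and $\F$ are nonsingular. A subset $M\subset Z$ is {\it invariant} if $M\cap Z^\circ$ is a union of leaves in some neighbourhood of $0$. It is {\it Zariski-dense} if its germ at $0$ lies in no proper complex analytic subgerm of $Z$. First integrals are always nonconstant.

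\begin{theorem}\label{main}
For every $m$ there is an integer $k=k(\F,m)$ with the following property. Suppose that a $C^k$ function on $(\C^N,0)$ is $O(|z|^k)$ on some Zariski-dense invariant set, but is not $O(|z|^m)$ on $Z$. Then $\F$ has a meromorphic first integral.
\end{theorem}

This contains Theorem \ref{smooth}. It also contains the real analytic case: take the union of the leaves through the regular points of the hypersurface. Some condition of non-flatness is needed, as every closed set is the zero set of a smooth function. The hypersurfaces $|y|^2=|x|^{2\lambda}$, invariant by $x\,dy-\lambda y\,dx=0$ with $\lambda>0$ irrational, show that $k$ must depend on $\F$. The next result shows that $k$ obeys no universal rate of growth in $m$, and that codimension one is essential.

\begin{theorem}\label{sharp}
{\rm (a)} For every $\kappa:{\mathbb N}\to{\mathbb N}$ there is a foliation on $(\C^2,0)$, without meromorphic first integral, such that for infinitely many $m$ some $C^{\kappa(m)}$ function of order $m$ at $0$ has an invariant real hypersurface as its zero set.

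{\rm (b)} The foliation on $(\C^3,0)$ generated by
$$x\frac{\partial}{\partial x}+izy\frac{\partial}{\partial y}+\frac{x}{1-y}\frac{\partial}{\partial z}$$
leaves invariant a nonsingular $C^\infty$ Levi-flat hypersurface through $0$, and has no meromorphic first integral.
\end{theorem}

Finally, we answer the question with which \cite{Bru} ends. Let $f$ be a meromorphic first integral on $(\C^2,0)$, indeterminate at $0$. We may take it {\it primitive}, which means that every meromorphic first integral is a rational function of $f$ \cite{C-M}. We count the origin in all its fibers.

\begin{theorem}\label{question}
If $f$ is as above, every irreducible germ of invariant real analytic hypersurface equals $f^{-1}(\gamma)$ for some real algebraic curve $\gamma\subset\C P^1$.
\end{theorem}

We keep Brunella's idea of working on the product of $Z$ with its conjugate. A set which is not real analytic has no complexification there, and we replace it by an ideal of formal power series.

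\section{A formal integrability criterion}

A star denotes conjugation of coefficients: $g^*(w)=\overline{g(\bar w)}$, and likewise for $Z^*$ and $\F^*$. Let $\m$ be the maximal ideal of $\C[[z,w]]$, and $\A$ the ideal of $Z\times Z^*$. Let $A$, $B$ and $R=\C[[z,w]]/\A$ be the completed local rings of $Z$, $Z^*$ and $Z\times Z^*$. They are domains, and they are normal if $Z$ is. We shall use Chevalley's lemma \cite[Ch.~VIII]{Z-S}: in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually enters every power of the maximal ideal.

In the rest of this section $Z$ is a normal surface. Fix a holomorphic vector field $X$ on $(\C^N,0)$, vanishing at $0$, tangent to $Z$ and to $\F$, and not identically zero on $Z$. Then $X$ acts on $R$ through the variables $z$, and $X^*$ through the variables $w$.

\begin{proposition}\label{criterion}
Suppose that a nonzero ideal $I\subset R$ is stable under $X$ and $X^*$, and contains no product $gh$ with $g\in A\setminus\{0\}$, $h\in B\setminus\{0\}$. Then $\F$ has a meromorphic first integral.
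\end{proposition}

\begin{proof}
By Lemma \ref{converge} below, it suffices to find a first integral of $X$ in the fraction field of $A$. Suppose there is none; the same then holds for $X^*$ and $B$.

The minimal primes of $I$ are stable under $X$ and $X^*$ \cite{Se1}, and a power of their product lies in $I$. So one of them is a nonzero stable prime $\p$ with
$$\p\cap A=\p\cap B=0 .$$

{\it Step 1: $\p\not\subset\m_BR$.} Suppose the contrary. Take a system of parameters $t_1,t_2$ of $B$. Put $B_0=\C[[t_1,t_2]]$, $R_0=A[[t_1,t_2]]$, $\n=(t_1,t_2)R_0$ and $\q=\p\cap R_0$. As $R$ is a domain, finite over $R_0$, we have $0\ne\q\subsetneq\n$. The localization of $R_0$ at $\n$ is regular of dimension two, so $\q$ is generated there by one element $\rho\in\q$. Hence
$$bX\rho=a\rho\qquad\text{for some } a,b\in R_0,\ b\notin\n .$$

Write $\rho=\sum e_\alpha\rho_\alpha$, where $(e_\alpha)$ is a topological $\C$-basis of $A$ and $\rho_\alpha\in B_0$. Renumber so that $\rho_1,\dots,\rho_r$ minimally generate the ideal of $B_0$ generated by all the $\rho_\alpha$. Expressing the other $\rho_\alpha$ in terms of these, we get
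$$\rho=\sum_{i=1}^r\phi_i\rho_i,\qquad \phi_i=e_i+\sum_{\alpha>r}c_{i\alpha}e_\alpha,\quad c_{i\alpha}\in B_0 .$$
The classes $f_i$ of the $\phi_i$ in $R_0/\n=A$ are thus linearly independent over $\C$.

Now $\sum(bX\phi_i-a\phi_i)\rho_i=0$. Expanding in the basis $(e_\alpha)$ gives relations among $\rho_1,\dots,\rho_r$ in $B_0$, whose coefficients are nonunits by minimality. So $bX\phi_i-a\phi_i\in\n$, and $Xf_i/f_i$ does not depend on $i$. If $r\ge2$, then $f_2/f_1$ is a first integral. If $r=1$, then $\phi_1\notin\n$ gives $\rho_1\in\p\cap B$. Both are excluded.

{\it Step 2.} By symmetry $\p\not\subset\m_AR$, so $\p$ has nonzero image in $B=R/\m_AR$. Choose a new system of parameters $t_1,t_2$ of $B$ such that this image and $t_1$ generate an $\m_B$-primary ideal. Then $R/\p$ is finite over $A[[t_1]]$.

If $\phi\in\p\cap A[[t_1]]$, then $X^*\phi=(\partial\phi/\partial t_1)X^*t_1$ lies in $\p$. Since $X^*t_1\in B\setminus\{0\}$, the ideal $\p\cap A[[t_1]]$ is stable under $\partial/\partial t_1$. Ideals are closed, so by Taylor's formula it contains the coefficients of each of its elements. It is therefore zero.

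Hence $R/\p$ is a finite extension of the normal domain $A[[t_1]]$, and the monic minimal polynomial $P$ of $t_2$ has coefficients in $A[[t_1]]$. Applying $X$ to $P(t_2)=0$ gives a relation of lower degree. So $X$ kills these coefficients, and they lie in $\C[[t_1]]$. But then $P(t_2)$ is a nonzero element of $\p\cap B$, a contradiction.
\end{proof}

By a {\it resolution} we mean a modification $\pi:\widetilde Z\to Z$ over $0$, with $\widetilde Z$ smooth and $E=\pi^{-1}(0)$ a (connected) curve with normal crossings. For $p\in E$, the map $A\to\widehat{\mathcal O}_{\widetilde Z,p}$ is injective. Indeed, $A$ is a domain, finite over the power series in two holomorphic parameters. Their pull-backs have nonzero Jacobian, and so satisfy no formal relation.

The next lemma is due to Mattei--Moussu \cite{M-M} and Cerveau--Mattei \cite{C-M} when $Z$ is smooth. For first integrals in $A$, when the dual graph of $E$ is a tree, see \cite{L-S}. We use the following form of the result of \cite{M-M}: a first integral in $\C[[x,y]]$ of a germ of holomorphic foliation can be written $\ell(u)$, where $u$ is a holomorphic first integral, $u(0)=0$, and $\ell$ is a formal series in one variable.

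\begin{lemma}\label{converge}
If $X$ has a first integral $F$ in the fraction field of $A$, then $\F$ has a meromorphic first integral.
\end{lemma}

\begin{proof}
Take a resolution which removes the indeterminacy of $F$. Near each $p\in E$, either $F$ or $1/F$ is then a section of the formal completion of ${\mathcal O}_{\widetilde Z}$ along $E$. Such a section is determined near $p$ by its Taylor series at $p$. We have $F=\ell_p(u_p)$ at $p$, with $u_p$ a holomorphic first integral vanishing at $p$ and $\ell_p$ a formal Laurent series. If $u_p$ vanishes on $E$, this identity persists at the nearby points of $E$. Note also that, for a nonconstant holomorphic germ $u$, the series $\ell(u)$ converges only if $\ell$ does.

Suppose first that $F|_E:E\to\C P^1$ is not constant. The set of points of $E$ at which $F$ converges is open. It contains every $p$ with $u_p|_E\not\equiv0$, because $F|_E$ is holomorphic; so it is not empty. If $u_p|_E\equiv0$, convergence at a nearby point forces $\ell_p$ to converge. So the set is also closed. Thus $F$ is meromorphic near $E$, and descends to $Z$.

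Otherwise we may assume $F|_E=0$. Then $E$ is invariant. Consider all factorizations $F=\ell(v)$, at all points of $E$, with $v$ a local holomorphic first integral vanishing on $E$. Fix $\ell$ of least order among them. The set $\Omega\subset E$ of points where $F$ has a factorization with this $\ell$ is open and nonempty.

At a point $q\in\Omega$ where the foliation is nonsingular, $F$ and $v$ are series in one transverse variable $s$. The group $G$ of convergent diffeomorphisms of $(\C,0)$ preserving $F$ is finite. In a suitable coordinate it consists of rotations, so $F$ is a series in $s^{|G|}$. The choice of $\ell$ gives $|G|\le\ord v$. As the stabilizer of $v$ is a subgroup of $G$ of order $\ord v$, the function $v$ is $G$-invariant.

This has two consequences. First, $v$ is unique: another solution $v'$ has the same order, so $v'=v\circ\varphi$ for a convergent diffeomorphism $\varphi$, and $\varphi\in G$. Second, $\Omega$ is closed. Indeed, let $p\in\overline\Omega$ and take $q$ close to $p$. The stabilizer of $u_p$ at $q$ lies in $G$, so $v=\chi(u_p)$ with $\chi$ convergent. Then $\ell_p=\ell\circ\chi$, and $p\in\Omega$. Hence $\Omega=E$, and the local solutions $v$ glue to a holomorphic first integral.
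\end{proof}

\section{Complexification of invariant sets}

Let $Z$ be arbitrary again. For $M\subset Z$, let $I_k(M)\subset\C[[z,w]]$ be the set of series whose part of degree less than $k$, evaluated at $w=\bar z$, is $O(|z|^k)$ on $M$. These are ideals, they decrease with $k$, and $I_k(M)\supset\A+\m^k$. By Taylor's formula, Theorem \ref{main} amounts to the following assertion.

\medskip
\noindent$(*)$ {\it If $\F$ has no meromorphic first integral, then for every $m$ there is $k\ge m$ such that $I_k(M)\subset I_m(Z)$ for all Zariski-dense invariant sets $M$.}
\medskip

We may replace $M$ by the closure of $M\cap Z^\circ$, and so assume that $M$ is closed. We may also lift $M$ to a modification of $Z$, by taking the closure of its preimage outside the exceptional set. The lift is invariant, because removing a proper analytic subset does not disconnect a plaque, and a limit of plaques is a plaque. The normalization $\nu:Z'\to Z$ satisfies $c|z'|^e\le|\nu(z')|\le C|z'|$ for suitable positive constants. Hence $(*)$ for $Z'$, with $em$ in place of $m$, gives $(*)$ for $Z$.

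In the rest of this section $Z$ is a normal surface, and $X$ is as before.

\begin{lemma}\label{stable}
If $M$ is invariant, then $I_k(M)$ is stable under $X$ and $X^*$.
\end{lemma}

\begin{proof}
For small $t\in\C$, the flow of $X$ at time $t$ fixes $0$ and preserves the germ of $M$. It acts on the finite dimensional space $\C[[z,w]]/\m^k$ as $\exp(tX+\bar tX^*)$, and preserves the subspace $I_k(M)/\m^k$. Differentiate in $t$ and in $\bar t$.
\end{proof}

To apply Proposition \ref{criterion} we must exclude products, that is, show that $M$ cannot stay very close to a formal curve. The special role of nodes in the proof is familiar from \cite{C-R}.

\begin{lemma}\label{product}
For every $d$ there is $k$ such that, if $g,h\in{\mathcal O}_{Z,0}$ do not belong to $\m_A^d$, then $gh$ is $O(|z|^k)$ on no Zariski-dense invariant set.
\end{lemma}

\begin{proof}
By Seidenberg's theorem \cite{Se2} there is a resolution in which all singularities of the foliation are reduced, and each component of $E$ is either invariant or everywhere transverse. Blow up each saddle-node once more, so that all strong separatrices lie in $E$. By the normal forms of Poincar\'e and Dulac, each singular point is then of one of two types:
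\begin{enumerate}
\item[(i)] a node $x\,dy=\lambda y\,dx$, with $\lambda\in(0,1)$ irrational;
\item[(ii)] $x^{r+1}dy=b(x,y)\,dx$, with $\{x=0\}\subset E$, $r\ge0$ and $\lambda=b_y(0,0)\neq0$, where $\lambda\notin{\mathbb R}_+$ if $r=0$.
\end{enumerate}
Let $\Pi\subset E$ be a finite set containing the nodes and meeting every component. By Chevalley's lemma and the injectivity of $A\to\widehat{\mathcal O}_{\widetilde Z,p}$, the orders of $g\circ\pi$ and $h\circ\pi$ at the points of $\Pi$ are bounded in terms of $d$. So are those of $H=(gh)\circ\pi$.

Suppose that $gh=O(|z|^k)$ on a Zariski-dense invariant set $M$. Let $\widetilde M$ be the lift of $M$, and $T=\widetilde M\cap E$.

If $T$ is infinite, it contains a point near which $E=\{x=0\}$ and $H$ is $x^e$ times a unit. As $|z|=O(|x|)$ there, $e\ge k$. So $H$ has order at least $k$ along a component of $E$, and hence at a point of $\Pi$.

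Suppose next that, near a node, $\widetilde M$ is not contained in the axes. Being closed and invariant, it contains a set $|y|=c|x|^\lambda$ with $c>0$. On this set $|z|=O(|x|^\lambda)$. By Cauchy's inequalities, every monomial $x^iy^j$ of $H$ has $i+\lambda j\ge\lambda k$. So $H$ has order at least $\lambda k$ at the node.

Both cases bound $k$ in terms of $d$. It remains to see that one of them occurs. If not, we show that $\widetilde M$ lies in a curve near each $p\in T$, which contradicts Zariski-density.

This is clear at a node. If $p$ is nonsingular, no invariant component of $E$ passes through it, since $T$ is finite. So every nearby plaque meets $E$, and $\widetilde M$ is a single plaque near $p$.

Let $p$ be of type (ii). Choose $\theta\in\C$ with ${\rm Re}\,(\theta\lambda)>0$, and with ${\rm Re}\,\theta<0$ if $r=0$. The equation $\dot x=\theta x^{r+1}$ has a nonzero solution tending to $0$ as real time tends to $+\infty$. Since $T$ is finite, there is a bidisc $|x|<\delta$, $|y|\le\varepsilon$ on which ${\rm Re}\,(\theta b_y)\ge c>0$ and in which $\widetilde M$ avoids $|y|=\varepsilon$. The leaves in $\widetilde M\setminus\{x=0\}$ can therefore be continued, within the bidisc, over every path of the punctured disc. If two points of $\widetilde M$ had the same $x\ne0$, we would get two distinct lifts of the chosen solution. Their difference $\eta$ would satisfy $(\log|\eta|)^{\cdot}\ge c$, and so be unbounded, which is absurd. Thus $\widetilde M\setminus\{x=0\}$ is empty or is the graph of a bounded holomorphic function.
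\end{proof}

We can now prove $(*)$ for surfaces. For a single smooth function it would be enough to apply Proposition \ref{criterion} to $\bigcap_kI_k(M)$. Uniformity comes from an ultraproduct, as in \cite{BDLD}.

Suppose that $(*)$ fails for some $m$. For every $j$ there are a Zariski-dense invariant set $M_j$ and a series
$$\rho_j\in I_j(M_j),\qquad \rho_j\notin\A+\m^m .$$
Let $K\subset\C$ be a countable field containing the Taylor coefficients of $X$, of $X^*$, and of generators of the ideals of $Z$ and $Z^*$. Fix a nonprincipal ultrafilter on ${\mathbb N}$; ``most $j$'' refers to it. The corresponding ultrapower of $\C$ is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$ over $K$. This gives a surjective homomorphism of $K$-algebras $\Lambda:\C^{\mathbb N}\to\C$, whose kernel consists of the sequences vanishing for most $j$. A finite system of polynomial equations and inequations over $K$ thus holds for the $\Lambda$-images of some sequences exactly when it holds for most $j$.

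Apply $\Lambda$ to the coefficients of the $\rho_j$. We get a series $\rho\notin\A+\m^m$. By Proposition \ref{criterion}, the stable ideal which it generates in $R$ contains a nonzero product:
$$g(z)h(w)\equiv\sum c_{\mu\nu}X^\mu X^{*\nu}\rho\pmod{\A},$$
the sum being finite. Choose $d$ with $g,h^*\notin\m_A^d$, and then $k\ge d$ as in Lemma \ref{product}. The conditions $g,h^*\notin\m_A^d$, and the above congruence modulo $\A+\m^k$, are algebraic over $K$ and involve finitely many coefficients of $g,h,c_{\mu\nu},\rho$. So for some $j\ge k$ they hold with $\rho_j$ in place of $\rho$, and suitable polynomials $g_j,h_j,c_{\mu\nu j}$. By Lemma \ref{stable}, $g_j(z)h_j(w)\in I_k(M_j)$. Since $|h_j(\bar z)|=|h_j^*(z)|$, the function $g_jh_j^*$ is $O(|z|^k)$ on $M_j$. This contradicts Lemma \ref{product}.

\section{Surface sections}

Now let $Z$ be normal of dimension $n\ge3$, so that $\dim(Z\setminus Z^\circ)\le n-2$. We reduce to surfaces, following \cite{M-M}. The additional point is that one fixed section must detect all Zariski-dense invariant sets.

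Choose a linear map $u:\C^N\to\C^n$ whose kernel meets the tangent cone of $Z$ only at $0$. Consider the maps
$$\phi=\ell\circ u+Q:\C^N\to\C^{n-2},$$
with $\ell$ linear and $Q$ a sum of terms of degrees $2$ and $3$. Put $S=Z\cap\{\phi=0\}$. Call $\phi$ {\it transverse} if, near $0$, every point of $S\setminus\{0\}$ lies in $Z^\circ$ and $\phi$ is a submersion on the leaf at that point. Then $S\setminus\{0\}$ is a smooth surface transverse to $\F$.

Almost every $\phi$ is transverse. Indeed, the $1$-jet of $Q$ at a point $z\ne0$ is arbitrary. So $\phi(z)=0$ imposes $n-2$ conditions, and failure of submersivity at $z\in Z^\circ$ imposes two more. For almost every $\phi$ the bad points are therefore countable. Together with $0$ they form an analytic set, since the sheaf of vector fields tangent to $\F$ is coherent. So they do not accumulate at $0$.

\begin{lemma}\label{extend}
If $\phi$ is transverse, then $S$ is irreducible. If moreover $\F|_S$ has a meromorphic first integral, so does $\F$.
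\end{lemma}

\begin{proof}
Complete $\phi$ to a finite branched covering $\tau=(x,y,\phi):Z\to V\times V'$, where $V\subset\C^2$ and $V'\subset\C^{n-2}$ are balls and $\tau^{-1}(0)=\{0\}$. Let $f$ be meromorphic on $S\setminus\{0\}$ and constant on leaves. By transversality it extends uniquely along the plaques to a neighbourhood of $S\setminus\{0\}$. After shrinking $V'$, this neighbourhood contains $\tau^{-1}(C\times V')$ for a spherical shell $C\subset V$.

There $f$ is a polynomial in a primitive element of the covering, with coefficients meromorphic on $C\times V'$. By Levi's theorem the coefficients extend over the hole of the shell. We obtain a meromorphic function on a connected neighbourhood of $0$ in $Z$, constant on leaves. This proves the second assertion. If $S$ were reducible, we could start from a locally constant $f$ taking two values, which is absurd.
\end{proof}

The next argument is in the spirit of Hartogs' theorem on the analyticity of finitely sheeted pseudoconcave sets.

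\begin{lemma}\label{trace}
If $\phi$ is transverse and $M$ is closed, invariant and Zariski-dense in $Z$, then $M\cap S$ is Zariski-dense in $S$.
\end{lemma}

\begin{proof}
Suppose that $M\cap S$ lies in a curve $\Gamma$. Choose $x,y$ as above, with $\Gamma\cap\{x=0\}=\{0\}$, and put $\sigma=(x,\phi)$. Take a representative such that $(\sigma,y):Z\to V\times\Delta$ is a finite branched covering, where now $V$ is a ball in $\C^{n-1}$ and $\Delta$ is a disc. The closed set $M\cup(Z\setminus Z^\circ)$ meets $\sigma^{-1}(0)$ only at $0$. After shrinking $\Delta$ and then $V$, the map $\sigma$ is proper on this set. Hence $\Sigma=\sigma(Z\setminus Z^\circ)$ is a proper analytic subset of $V$.

Let $b\in V\setminus\Sigma$, and let $p$ be a point of $M_b=M\cap\sigma^{-1}(b)$. No branch of the curve $\sigma^{-1}(b)$ at $p$ lies in a leaf. Otherwise a whole component of this curve would lie in $M$, and would be compact. It follows that $\sigma$ is finite and open on the plaque through $p$, so that $\#M_b$ is lower semicontinuous on $V\setminus\Sigma$. It also follows that every plaque near $p$ meets $\sigma^{-1}(b)$ near $p$. So if $M_b$ is finite, $M$ is a single plaque near each point of $M_b$, and is a finite branched covering over a neighbourhood of $b$.

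Let $\Omega_d\subset V\setminus\Sigma$ be the open set where this happens with degree $d$. At a limit point $b\in V\setminus\Sigma$ we have $\#M_b\le d$, and so $b\in\Omega_d$. Moreover some $\Omega_d$ is nonempty: a point $b=(x,0)$ with $x\ne0$ is outside $\Sigma$, and $M_b\subset\Gamma$ is finite. Thus $\Omega_d=V\setminus\Sigma$.

The polynomial $\prod_{p\in M_b}(y-y(p))$, taken with multiplicities, has bounded holomorphic coefficients, which extend across $\Sigma$. Its zero set and $\sigma^{-1}(\Sigma)$ cover $M$. This contradicts Zariski-density.
\end{proof}

We now finish the proof of Theorem \ref{main}. Take a dense sequence of transverse maps $\phi_i=\ell_i\circ u+Q_i$, with surfaces $S_i$, and put
$$J_r=I_r(S_1)\cap\dots\cap I_r(S_r).$$
We claim that $\bigcap_rJ_r=\A$. Otherwise, since $R$ is a domain finite over $\C[[u,u^*]]$, this intersection contains a nonzero series $\rho(u,u^*)$. Let $\rho_e$ be its initial form, of degree $e$. For some $i$, the kernel of $\ell_i$ is a plane on which $\rho_e(u,\bar u)\not\equiv0$. The tangent cone of $S_i$ has dimension two, and $u$ maps it finitely into this plane, hence onto it. So $\rho\notin I_{e+1}(S_i)$, a contradiction.

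By Chevalley's lemma, $J_r\subset\A+\m^m\subset I_m(Z)$ for some $r$. Suppose that $\F$ has no meromorphic first integral. By Lemma \ref{extend}, neither has any $\F|_{S_i}$. By Lemma \ref{trace} and the surface case, there is $k\ge m$ such that
$$I_k(M)\subset I_k(M\cap S_i)\subset I_r(S_i),\qquad i=1,\dots,r,$$
for every closed Zariski-dense invariant set $M$. This proves $(*)$. \qed

\begin{remark}
{\rm A foliation with a meromorphic first integral has no Zariski-dense leaf. So, for every codimension one foliation on $(\C^n,0)$ and every leaf $L$, either the germ of $L$ at $0$ lies in a complex hypersurface, or all smooth functions vanishing on $L$ are flat at $0$.}
\end{remark}

\section{Two examples}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (a)}]
We use the gluing construction of dicritical foliations with one tangency, and the involution attached to the tangency \cite{Klu,C-S}. We make this involution transcendental but very well approximated by algebraic ones.

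Choose even integers $n_j\ge2$ with $n_{j+1}\ge 10jn_j+2\kappa(4n_j)$, and put
$$\psi(t)=t+\sum_{i\ge1}t^{n_i},\qquad \psi_j(t)=t+\sum_{i\le j}t^{n_i}.$$
For small $\varepsilon$, glue $V_0=\{|t|<2\varepsilon\}\times(\C,0)$, with coordinates $(t,x)$, to $V_1=\{\varepsilon<|s|\le\infty\}\times(\C,0)$, with coordinates $(s,y)$, by
$$\psi(s)=\psi(t)\sqrt{1+x/\psi(t)^2},\qquad y=tx .$$
We get a germ of surface along a rational curve $D$ of self-intersection $-1$, which is therefore the blow-up of $(\C^2,0)$. The levels of $\psi(t)^2+x$ and of $s$ define a foliation $\F$.

A meromorphic first integral would restrict on $D$ to a nonconstant rational function, invariant under the local involution $\iota=\psi^{-1}\circ(-\psi)$. The graph $t'=\iota(t)$ would then lie in an irreducible algebraic curve, of some degree $\delta$. On this graph the polynomial $\psi_j(t)+\psi_j(t')$ equals $-2t^{n_{j+1}}+\cdots$. B\'ezout's theorem gives $n_{j+1}\le\delta n_j$ for all $j$, which is false.

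Fix $j$, and put $e=2n_j$, $k=n_{j+1}/2$ and $F=\psi_j(s)^2$. On $V_0\cap V_1$ we have
$$F=\psi(t)^2+x+\sum_{\nu>2k}c_\nu\psi(s)^\nu,\qquad
\psi(s)^\nu=\sum_{\mu\ge0}\binom{\nu/2}{\mu}\psi(t)^{\nu-2\mu}x^\mu .$$
So $F$ extends to $V_0$ modulo $x^k$. It defines a morphism from the nonreduced curve $kD$ to $\C P^1$, of degree $e$ on $D$. Line bundles on $kD$ are determined by their degree, since $H^1(D,{\mathcal O}(\mu))=0$ for $\mu\ge0$. The morphism is thus given by two sections of ${\mathcal O}(-eD)|_{kD}$, and such sections come from polynomials on $\C^2$. We obtain polynomials $g,h$ of order $e$, with coprime initial forms, such that $hF-g$ vanishes to order $e+k$ along $D\cap\{\varepsilon<|s|<\infty\}$.

Let $\chi(s)$ be smooth, compactly supported in $\{2\varepsilon<|s|<\infty\}$, and equal to $1$ near the curve $\{|\psi_j|=1\}$. On $\C^2$, the derivatives of order $\mu$ of $\chi\cdot(hF-g)$ are $O(|z|^{e+k-\mu})$. Hence
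$$\rho=|g+\chi\cdot(hF-g)|^2-|h|^2$$
is of class $C^k$, and has order $m=4n_j$, with $k\ge\kappa(m)$. The function $\rho/|z|^{2e}$ is continuous on the blow-up, and its zero set on $D$ is $\{|\psi_j|=1\}$. Near this curve, $\rho=|h|^2(|F|^2-1)$. So the zero set of $\rho$ is the union of the leaves through this curve.
\end{proof}

Vector fields on $(\C^3,0)$ with a formal but no holomorphic first integral were found in \cite{BKRR}, by means of Stokes phenomena. The example of Theorem \ref{sharp}(b) rests instead on resonances which accumulate at $0$ along the imaginary $z$-axis, and leave the real axis free.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (b)}]
The surface $z=t+\phi(x,y,t)$, with $t$ constant, is invariant when
$$x\phi_x+i(t+\phi)y\phi_y=x/(1-y).$$
For $\phi=\sum_{p\ge1,q\ge0}c_{pq}(t)x^py^q$ this reads
$$(p+iqt)c_{pq}=\delta_{p1}-i\sum q''c_{p'q'}c_{p''q''},$$
the sum being over $p'+p''=p$, $q'+q''=q$. On the strip $|{\rm Im}\,t|\le1/(2q+2)$ we have $|p+iqt|\ge p/2$. These strips decrease with $q$. So, by induction on $p$, we have $|c_{pq}|\le C_{pq}$ on the strip, where $\Psi=\sum C_{pq}x^{p-1}y^q$ solves
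$$\Psi_x=2y\Psi\Psi_y,\qquad\Psi(0,y)=2/(1-y).$$
By the Cauchy--Kovalevskaya theorem, $C_{pq}\le C^{p+q}$ for some $C$. Cauchy's inequalities give $|c_{pq}^{(k)}(t)|\le k!\,(2q+2)^kC^{p+q}$ for real $t$. So $\phi$ is smooth for real $t$ and $|x|,|y|<1/C$, and holomorphic in $x,y$. As $\phi(0,y,t)=0$, the map $(x,y,t)\mapsto(x,y,t+\phi)$ is an embedding near $0$. Its image is the required hypersurface.

Let $F=x^e(F_0+xF_1+\cdots)$ be a meromorphic first integral, where the $F_j$ are meromorphic germs in $(y,z)$ and $F_0\ne0$. Then $eF_0+izy\,\partial_yF_0=0$. Expanding in $y$ gives $e=0$ and $F_0=a(z)$. The function $a$ is not constant, since otherwise $F-a$ would be a first integral with $e>0$. The next equation is $F_1+izy\,\partial_yF_1+a'/(1-y)=0$, so
$$-\frac{F_1}{a'}=\sum_{q\ge0}\frac{y^q}{1+iqz}.$$
But the coefficients of the expansion in $y$ of a meromorphic germ are holomorphic on a common punctured disc, whereas these have poles at $z=i/q$.
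\end{proof}

\section{Brunella's question}

We prove Theorem \ref{question}. Write $f=g/h$ with $g,h$ coprime, and let $X$ be a generator of $\F$ with an isolated zero. As $\F$ has infinitely many separatrices, it has no holomorphic first integral.

Call an irreducible germ of hypersurface $W=\{\rho=0\}\subset(\C^2\times\C^2,0)$, with $\rho$ reduced, {\it mixed} if it is invariant by $X$ and $X^*$ and is not the pull-back of a curve from either factor. The complexification of our real hypersurface $M$ is mixed \cite[\S2]{Bru}, and its trace on $w=\bar z$ is $M$. It therefore suffices to prove the following, and to take $\gamma=\{c:(c,\bar c)\in C\}$.

\begin{proposition}
Every mixed hypersurface $W$ is the zero set of $P(g,h;g^*,h^*)$, where $P$ is the bihomogeneous equation of an algebraic curve $C\subset\C P^1\times\C P^1$.
\end{proposition}

\begin{proof}
First, $\rho(0,w)\equiv0$. Otherwise we may take $\rho$ to be a Weierstrass polynomial in one of the variables $w$. Then $X\rho$ is a multiple of $\rho$ of lower degree, hence zero. So $\rho$ does not depend on $z$, which is excluded.

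Resolve the indeterminacy of $f^*$, and let $D$ be an exceptional component on which $f^*$ is not constant. The leading term of $\rho$ along $\C^2\times D$ is a finite sum $\sum\phi_i(z)\sigma_i(q)$, $q\in D$. Here $\phi_i\neq0$, and the $\sigma_i$ are linearly independent sections of a power of the conormal bundle of $D$. From $X\rho=a\rho$ we get $X\phi_i=a(z,0)\phi_i$. As $f$ is primitive,
$$\phi_i=\phi\,P_i(g,h),$$
where the $P_i$ are homogeneous polynomials of one degree without common factor. The function $\phi$ is holomorphic, since the $P_i(g,h)$ have no common zero outside $0$.

For all but finitely many $q\in D$, the leaf through $q$ is transverse to $D$ and gives a separatrix $L_q$. For a suitable parameter $s$ on it, $\rho(z,w(s))=s^e\tilde\rho(z,s)$ with $\tilde\rho(z,0)=\sum\sigma_i(q)\phi_i(z)\not\equiv0$. The zero set of $\tilde\rho$ is invariant by $\partial/\partial s$, because $W$ is invariant by $X^*$. Hence
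$$\Gamma_q=\Big\{\phi\sum\sigma_i(q)P_i(g,h)=0\Big\}$$
is the largest germ with $\Gamma_q\times L_q\subset W$. It is nonempty, since $\rho(0,w)\equiv0$. Also $\phi$ is a unit, as otherwise $W$ would contain $\{\phi=0\}\times\C^2$. So $\Gamma_q$ is the union of the whole fibers $f^{-1}(c)$ over the roots $c$ of $\sum\sigma_i(q)P_i$. No root is independent of $q$.

Call a separatrix {\it general} if it lies outside a finite set of fibers, which we enlarge when needed. Every general separatrix $L$ of $\F^*$ is some $L_q$, for some $D$. So, for a separatrix $L'$ of $\F$, the condition $L'\times L\subset W$ depends on $L'$ only through $f(L')$. The same holds with the factors exchanged. Therefore, for general $L'$ and $L$,
$$L'\times L\subset W\iff(f(L'),f^*(L))\in C .$$
Here we fix one $D$, delete the components $q={\rm const}$ from the curve $\sum\sigma_i(q)P_i(c)=0$, and let $C$ be the image of the rest under $(c,q)\mapsto(c,f^*(q))$. The curve $C$ has no horizontal or vertical component. So $W$ contains infinitely many products of general separatrices. Being irreducible of dimension three, it is their Zariski closure.

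Let $P$ be the equation of $C$, and $W'=\{P(g,h;g^*,h^*)=0\}$. Each irreducible component of $W'$ is mixed, because $C$ has no horizontal or vertical component. So it too is the Zariski closure of the products of general separatrices which it contains. Since $W$ and $W'$ contain the same such products, $W=W'$.
\end{proof}

We end with a question left open here. Our proof gives no estimate for $k(\F,m)$, and Theorem \ref{sharp}(a) rules out a general one. The foliations constructed there are dicritical. Is $k(\F,m)$ bounded by a polynomial in $m$ when $\F$ is nondicritical?

\end{document}
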